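\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{{\cal F}}
\newcommand{\N}{{\cal N}}
\newcommand{\X}{{\cal X}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\hm}{\hat m}
\newcommand{\hf}{\hat f}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\epf}{\par\noindent$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Strongly Consistent and Minimax Optimal Regression\\[2pt]
for Stationary Sequences of Unknown Dependence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}
\begin{center}{\bf Abstract}\end{center}

Suppose that the regression function $m(x)=E[Y_0|X_0=x]$ of a stationary time series lies in a given bounded convex class of finite fat-shattering dimension $D(\delta)$. We construct one estimator, free of tuning parameters, with two properties. It is strongly consistent whenever the series is ergodic and $E|Y_0|<\infty$. It is also minimax, up to logarithmic factors, simultaneously for every rate of $\beta$-mixing, every integrable tail of $Y_0$, and every level $\delta$ of accuracy. The law of $X_0$ is arbitrary, and the mixing coefficients need not be summable. The optimal rate is the root of a single scalar equation, which the class enters only through the ratio $n/D(\delta)$. For H\"older classes the bounds match up to constants. This answers, for $\beta$-mixing classes, the question with which Yakowitz, Gy\"orfi, Kieffer and Morvai ended their 1999 study of ergodic regression.

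\section{Introduction}

The theory of nonparametric regression for time series has two parts. One assumes fast mixing and obtains rates of convergence. The other assumes only stationarity and ergodicity and obtains consistency. A statistician holding a single record does not know which part applies. Financial series illustrate the difficulty: volatility is persistent, tails are heavy, and the extent of neither is known when a drift or volatility function has to be fitted.

Yakowitz, Gy\"orfi, Kieffer and Morvai \cite{YGKM} estimated a Lipschitz regression function consistently from an arbitrary stationary ergodic series. They closed by asking for a method which keeps this guarantee and also converges as fast as possible if the series happens to belong to a mixing class. Half of the problem is to find out how fast that is. Outside special models, the answer has been known only when mixing is so rapid that the rate for independent samples survives.

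The present study determines the best possible rate and attains it, without knowledge of the dependence and without loss of consistency under mere ergodicity. It does so for all rates of $\beta$-mixing, all integrable tails, and all bounded convex classes of regression functions.

Let $Z_t=(X_t,Y_t)$, $t\in\mathbb Z$, be stationary, with $X_t$ in a Polish space $\X$ and $E|Y_t|<\infty$. Write $\mu$ for the law of $X_0$ and $m(x)=E[Y_0|X_0=x]$. The usual measure of the quality of a function $f$ is
$$J(f)=\int (f-m)^2\,d\mu .$$
We work with the finer criterion $\mu\{|f-m|\ge\delta\}$ of Kearns and Schapire \cite{KS}, from which $J(f)$ and every $L_p$ error follow by integration over $\delta$. Throughout, $0<\delta<1$ unless otherwise stated, and $c,C$ are positive absolute constants whose values may change.

We are given a class $\F$ of Borel functions from $\X$ to $[-1,1]$ which contains a version of $m$. For measurability we suppose $\F$ to be {\sl separable}: it has a countable subclass $\F^0$ such that each member of $\F$ is the pointwise limit of a sequence from $\F^0$.

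The {\sl fat-shattering dimension} $D(\delta)$ is the largest number of points $x_i$ for which there are levels $r_i$ with the following property: for every choice of signs $\theta_i$, some $f\in\F$ has $\theta_i(f(x_i)-r_i)\ge\delta$ for all $i$. Call a set of functions {\sl $\delta$-separated} on given points if any two of them differ by more than $\delta$ at one of the points. Let $H_n(\delta)$ be one plus the logarithm of the largest size of a subset of $\F$ which is $\delta$-separated on some $n$ points. By Alon {\em et al.} \cite{ABCH} (see also \cite[Theorem 12.8]{AB}),
\begin{equation}\label{abch}
H_n(\delta)\le C\,(1+D(\delta/8))\log^2(en/\delta).
\end{equation}
For a ball of H\"older smoothness $s$ on $[0,1]^d$ there is no logarithm. Disjoint bumps show that $D(\delta)$ is at least of order $\delta^{-d/s}$, and $H_n(\delta)$ is at most of that order, uniformly in $n$ \cite{KT}.

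The $\beta$-mixing coefficient of the series at lag $k\ge1$ is the total variation distance (the supremum over events) between the joint law of $(Z_t)_{t\le0}$ and $(Z_t)_{t\ge k}$ and the product of their laws. A {\sl mixing profile} is any nonincreasing sequence $1=\beta(0)\ge\beta(1)\ge\dots\ge0$. A {\sl tail profile} is any nonincreasing, right-continuous, integrable function $Q:(0,1)\to[1,\infty)$. Let $\cP=\cP(\F,\beta,Q)$ consist of the stationary series such that $m\in\F$, the coefficient at each lag $k$ is at most $\beta(k)$, and
$$P\{|Y_0|>1+Q(u)\}\le u\qquad(0<u<1).$$
There is no condition on $\mu$, and the errors $Y_t-m(X_t)$ need not be martingale differences. Put
$$\ell(u)=\#\{k\ge0:\ \beta(k)>u\}.$$
For $N>0$ define $\Theta(\delta,N)$ to be the smallest $M\in(0,1]$ such that
\begin{equation}\label{theta}
\int_0^M Q(u)\min\Big\{1,\frac{\ell(u)Q(u)}{N\delta M}\Big\}\,du\ \le\ \delta M ,
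\end{equation}
and to be $1$ if there is no such $M$. Roughly, $\Theta(\delta,N)$ is the probability of the largest cell on which $N$ observations may fail to determine the mean of $Y$ to within $\delta$. For independent bounded observations ($\ell=Q=1$) it equals $\min\{1,1/(N\delta^2)\}$.

Our main result is as follows. There is an estimator $\hm_n$, depending only on $\F$ and on $Z_1,\dots,Z_n$, which is strongly consistent for every ergodic series with $m\in\F$. If $\F$ is convex and $D(\delta)\ge2$, then for all $\beta$, $Q$ and $n\ge5$,
\begin{equation}\label{main}
\begin{split}
c\,\Theta\Big(\delta,\frac n{D(\delta)}\Big)&\le\inf_{m_n}\sup_{\cP}E\,\mu\{|m_n-m|\ge\delta\}\\
&\le\sup_{\cP}E\,\mu\{|\hm_n-m|\ge\delta\}\le C\,\Theta\Big(\delta,\frac n{H_n(\delta/168)}\Big).
\end{split}
\end{equation}
The infimum is over all estimators, including those which know $\beta$, $Q$ and $\delta$. Thus, whatever the dependence and the tails, estimating a member of $\F$ from $n$ observations is essentially as hard as estimating one cell mean from $n/D(\delta)$ observations.

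A survey of earlier work will place this result. For independent samples, Stone \cite{St} found the rate $n^{-2s/(2s+d)}$ for H\"older classes, and Birg\'e \cite{Bi} and Yang and Barron \cite{YB} showed that rates are governed by entropy. Distribution-free versions are in \cite{ABCH,RST}, and Li and Neykov \cite{LN} treat heavy-tailed noise.

Under mixing, the usual goal has been to recover the rates of the independent case when the coefficients decay quickly; see \cite{GHSV,RY,Vi,BCV,AJ} and, recently, \cite{KW}. Slow decay was studied by Yu \cite{Yu} and, in the work closest to ours, by Deb and Mukherjee \cite{DM}. They bound empirical processes and the errors of empirical risk minimizers under polynomial $\beta$-mixing, summable or not. Their localized bounds require $\rho$-mixing as well. Lower bounds which reflect the dependence are available in particular models, such as Gaussian errors independent of the design \cite{Ya} and linear regression along a Markov chain \cite{NWBJN}. We know of no earlier two-sided bound for general function classes and general mixing rates.

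Under ergodicity alone, Nobel \cite{No} proved that no estimator is consistent for all regression functions, so some class $\F$ has to be specified. Lipschitz functions are treated in \cite{YGKM} and functions of bounded variation in \cite{MKN}. Uniform ergodic theorems for general classes are due to Adams and Nobel \cite{AN} and van Handel \cite{vH}.

Our construction uses several known devices. The truncated series is that of \cite{YGKM}. Selection by pairwise tests goes back to Le Cam and Birg\'e \cite{Bi}; see also \cite{Ba}. Nets built on part of the sample are used in \cite{RST}. The function $\ell Q$, and truncation adapted to it, come from Doukhan, Massart and Rio \cite{DMR,Rio}. The processes in our lower bound are infinite-source Poisson models, and they resemble the Markov chains of \cite{DMR} in lingering at a state for a long time.

Section 2 defines the estimator and proves consistency. Section 3 proves the upper bound in (\ref{main}) and extends it to unknown smoothness. Section 4 proves the lower bound and works out the resulting rates for $J$.

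\section{Truncated tournament estimation}

Write $[z]_a$ for $z$ truncated to $[-a,a]$. For a function $h(x,y)$, let $P_Ih$ be the average of $h(Z_t)$ over $t\in I$, and let $Ph$ be its integral under the law of $Z_0$. For $\delta>0$ define
$$L_\delta(f)=\int(|f-m|-\delta)_+\,d\mu,\qquad
\phi_\delta(z)=\mbox{sign}(z)\min\{1,(|z|/\delta-4)_+\}.$$
Thus $\phi_\delta(z)=0$ for $|z|\le4\delta$, and $|\phi_\delta(z)|=1$ for $|z|\ge5\delta$. For $f,g\in\F$ put
$$h_{f,g}(x,y)=\Big(y-\frac{f(x)+g(x)}2\Big)\,\phi_\delta(g(x)-f(x)).$$
Note that $h_{g,f}=-h_{f,g}$. A positive value of $P_Ih_{f,g}$ means that the data favor $g$ over $f$ where the two differ appreciably. Given a finite list $\N\subset\F$, the winner of the {\sl $\delta$-tournament on $I$} is the first $f\in\N$ which minimizes $\max_{g\in\N}P_Ih_{f,g}$.

\begin{lemma}\label{tour}
Let $\hf$ be the winner and let $f^*\in\N$ be arbitrary. Put $\lambda_f=\int|\phi_\delta(f^*-f)|\,d\mu$ and
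\begin{equation}\label{W}
W=\max_{f\in\N}\Big(|P_Ih_{f,f^*}-Ph_{f,f^*}|-\frac{\delta\lambda_f}2\Big)_+ .
\end{equation}
Then $L_{6\delta}(\hf)\le17\,(L_\delta(f^*)+W)$.
\end{lemma}

\pf
Let $\Delta_f=\int(f^*-f)\,\phi_\delta(f^*-f)\,d\mu$, so that $\Delta_f\ge4\delta\lambda_f$. We have
$$Ph_{f,f^*}=\frac{\Delta_f}2+\int(m-f^*)\,\phi_\delta(f^*-f)\,d\mu\ \ge\ \frac{\Delta_f}2-\delta\lambda_f-L_\delta(f^*).$$
Hence for every $f\in\N$,
$$P_Ih_{f,f^*}\ge\Delta_f/8-L_\delta(f^*)-W.$$
By antisymmetry, $\max_fP_Ih_{f^*,f}\le L_\delta(f^*)+W$. The winner does at least as well, so $P_Ih_{\hf,f^*}\le L_\delta(f^*)+W$. Therefore $\Delta_{\hf}\le16(L_\delta(f^*)+W)$. Finally,
$$L_{6\delta}(\hf)\le L_\delta(f^*)+\int(|\hf-f^*|-5\delta)_+\,d\mu\le L_\delta(f^*)+\Delta_{\hf}.$$
\epf

Now let $n\ge5$ and $n_0=\lfloor n/5\rfloor$, and set
$$I_1=\{1,\dots,n_0\},\quad I_2=\{2n_0+1,\dots,3n_0\},\quad I_3=\{4n_0+1,\dots,5n_0\}.$$
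The third block is used only in Corollary \ref{adapt}.

Go through $\F^0$ in a fixed order, keeping a function if it differs by more than $\delta/3$ from each function already kept at some point $X_t$, $t\in I_1$. The resulting net $\N_\delta$ has at most $\exp H_n(\delta/3)$ members. Every function of $\F^0$ is within $\delta/3$ of a member of $\N_\delta$ at all these points. Since the net is finite, the same holds for every function of $\F$. Let $f^*_\delta$ be the first member which is within $\delta/3$ of $m$ at these points; it appears only in proofs.

Let $\hf_\delta$ be the winner of the $\delta$-tournament on $I_2$ among $\N_\delta$. With $\delta_k=2^{-k}$ and $\hf_{\delta_0}=0$, the estimator is
\begin{equation}\label{est}
\hm_n(x)=\Big[\ \sum_{k=1}^\infty\big[\hf_{\delta_k}(x)-\hf_{\delta_{k-1}}(x)\big]_{21\delta_k}\Big]_1 .
\end{equation}
Suppose that $|\hf_{\delta_j}(x)-m(x)|\le7\delta_j$ for $j=1,\dots,k$. Then none of the first $k$ terms is truncated, they add up to $\hf_{\delta_k}(x)$, and the remaining terms total at most $21\delta_k$ in absolute value. Consequently
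\begin{equation}\label{series}
\{|\hm_n-m|>28\delta_k\}\ \subset\ \bigcup_{j=1}^k\{|\hf_{\delta_j}-m|>7\delta_j\}.
\end{equation}
We shall combine this with the elementary bound
\begin{equation}\label{markov}
\mu\{|f-m|>7\delta\}\le L_{6\delta}(f)/\delta .
\end{equation}

\begin{theorem}\label{erg}
Assume $D(\delta)<\infty$ for all $\delta$. Let $\{Z_t\}$ be stationary and ergodic, with $E|Y_0|<\infty$ and $m\in\F$. Then $J(\hm_n)\to0$ almost surely. If $\X$ is compact and $\F$ is equicontinuous, then almost surely $\hm_n\to m$ uniformly on the support of $\mu$.
\end{theorem}

\pf
Since $D$ is finite, $\F$ obeys the uniform law of large numbers for every i.i.d.\ sequence \cite{ABCH}. By \cite[Theorem 1.3]{vH}, a separable uniformly bounded class with this property can be covered, for each $\mu$ and $\epsilon>0$, by finitely many brackets $\{f:\underline f\le f\le\overline f\}$ with $\int(\overline f-\underline f)\,d\mu\le\epsilon$. We may take the endpoints to have values in $[-1,1]$.

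Fix $\delta$. As $f$ and $g$ vary within two such brackets, $h_{f,g}$ varies by at most
$$C\delta^{-1}(|y|+1)\,(\overline f-\underline f+\overline g-\underline g)(x).$$
The expectation of this bound tends to zero with $\epsilon$, because $Y_0$ is integrable. Applying the ergodic theorem to finitely many functions for each rational $\epsilon$, we find that $P_Ih_{f,g}\to Ph_{f,g}$ almost surely, uniformly in $f,g\in\F$. This holds for $I=I_1,I_2,I_3$, since the sum over each block is a difference of two initial sums. In the same way $P_{I_1}(|f-m|-\delta)_+\to L_\delta(f)$ uniformly in $f$.

Now $P_{I_1}(|f^*_\delta-m|-\delta)_+=0$, so $L_\delta(f^*_\delta)\to0$. Also $W\to0$, and Lemma \ref{tour} gives $L_{6\delta}(\hf_\delta)\to0$. By (\ref{series}) and (\ref{markov}), almost surely $\mu\{|\hm_n-m|>28\delta_k\}\to0$ for every $k$. Since $|\hm_n-m|\le2$, the first claim follows.

In the equicontinuous case, suppose $|\hf_\delta-m|>7\delta$ at a point of the support. Then $|\hf_\delta-m|>13\delta/2$ on a ball about that point whose radius depends only on $\delta$. By compactness the measures of such balls are bounded away from zero, so this cannot happen for large $n$. Apply (\ref{series}) again.
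\epf

\noindent{\bf Remark 1.}
Consistency alone could also be had from least squares, by \cite{AN,vH}. What matters is that the same estimator has the optimal rates established below.

\section{Rates of convergence}

For $q>0$ put
$$F_q(u)=Q(u)\min\{1,\ell(u)Q(u)/q\},$$
which is nonincreasing in both $u$ and $q$. Condition (\ref{theta}) says that the mean of $F_{N\delta M}$ over $(0,M)$ is at most $\delta$. This mean is continuous and nonincreasing in $M$, and it is at least $1$ when $N\delta M\le1$. Hence at $M=\Theta(\delta,N)$ the mean is at least $\delta$, and it equals $\delta$ if $M<1$. Moreover
\begin{equation}\label{floor}
\Theta(\delta,N)\ge\min\{1,1/(N\delta)\}.
\end{equation}
Both $\ell$ and $Q$ are right-continuous, and we define them at $0$ by their limits.

\begin{lemma}\label{prop}
{\rm(a)} Suppose $M=\Theta(\delta,N)<1$. Put $q=N\delta M$, $u_0=\inf\{u:\ell(u)Q(u)\le q\}$ and $w=\ell(u_0)$. Then $u_0\le M$, $\beta(w)\le u_0$, $wQ(u_0)\le q$, and
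$$u_0Q(u_0)\le\int_0^{u_0}Q\le\delta M,\qquad\int_{u_0}^M\ell Q^2\le q\delta M,\qquad\ell(M)Q(M)^2\le q\delta .$$

\noindent{\rm(b)} $\Theta$ is nonincreasing in each argument, and $\Theta(\delta,N/\lambda)\le\lambda\,\Theta(\delta,N)$ for $\lambda\ge1$.

\noindent{\rm(c)} $\Theta(\delta/2,N)\le6\,\Theta(\delta,N)$. If $\Theta(\delta/2,N)<1$, then also $\Theta(\delta/2,N)\ge2\,\Theta(\delta,N)$.
\end{lemma}

\pf
(a) We have $F_q(M)\le\delta<1\le Q(M)$. So $\ell(M)Q(M)<q$, $u_0\le M$, and $F_q(M)=\ell(M)Q(M)^2/q$. Also $F_q=Q$ on $(0,u_0)$ and $F_q=\ell Q^2/q$ on $(u_0,M)$, while $\int_0^MF_q=\delta M$. The remaining claims follow from the definition of $\ell$ and right-continuity.

(b) Monotonicity is clear from (\ref{theta}). Replacing $(N,M)$ by $(N/\lambda,\lambda M)$ leaves $q$ unchanged and does not increase the mean of $F_q$.

(c) Let $M=\Theta(\delta,N)$, which we may suppose less than $1/6$, and let $q=N\delta M$. Replacing $(\delta,M)$ by $(\delta/2,6M)$ turns $q$ into $3q$. By (a),
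$$\int_0^{6M}F_{3q}\le\delta M+5M\delta/3\le(\delta/2)\,6M .$$
For the last claim, let $M=\Theta(\delta/2,N)<1$. Replacing $(\delta/2,M)$ by $(\delta,M/2)$ changes neither $q$ nor the right side of (\ref{theta}), and it shortens the range of integration.
\epf

We need two standard facts about mixing. The first is Berbee's coupling lemma (\cite{Be}; \cite[Lemma 5.1]{Rio}), applied repeatedly. Suppose that blocks of the series lie at distance at least $w$ from one another and from an initial stretch which precedes them. On an enlarged probability space they can be replaced by blocks with the same laws, independent of each other and of the initial stretch, so that each block is changed with probability at most $\beta(w)$.

The second is Rio's covariance inequality \cite[Theorem 1.1]{Rio}. If $h$ is bounded and $Q_h(u)=\inf\{v:P\{|h(Z_0)|>v\}\le u\}$, then
\begin{equation}\label{rio}
|\mbox{Cov}(h(Z_0),h(Z_k))|\le4\int_0^{\beta(k)}Q_h(u)^2\,du\qquad(k\ge0).
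\end{equation}

In the next two lemmas the series belongs to $\cP(\F,\beta,Q)$, $H\ge1$, and
$$M=\Theta(\delta,n_0/H)<1.$$
We write $U=\delta M$, and we take $q,u_0,w$ from Lemma \ref{prop}(a). Thus $w\le q=n_0U/H\le n_0$.

\begin{lemma}\label{max}
Let $I$ be $I_2$ or $I_3$. Suppose that the list $\N$, of length at most $e^H$, and its member $f^*$ are determined by the blocks preceding $I$. Then the variable $W$ of (\ref{W}) satisfies $EW\le CU$.
\end{lemma}

\pf
Put $y_0=Q(u_0)$ and $V=|Y_0|+1$. The quantile function of $V$ is at most $3Q$, and $|h_{f,f^*}(x,y)|\le(|y|+1)\,|\phi_\delta(f^*(x)-f(x))|$.

First replace each $h_{f,f^*}$ by $h_f=[h_{f,f^*}]_{3y_0}$. The change is at most $(|y|+1-3y_0)_+$, uniformly in $f$, and
$$E(V-3y_0)_+\le3\int_0^{u_0}Q\le3U.$$
This alters $EW$ by at most $6U$.

Next cut $I$ into consecutive pieces of length $w$, the last possibly shorter. Apply Berbee's lemma to the odd-numbered pieces, and separately to the even-numbered ones. This alters $EW$ by at most $6y_0\beta(w)\le6y_0u_0\le6U$. Within each parity the new pieces are independent of each other and of $(\N,f^*)$, which we may now regard as fixed.

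By (\ref{rio}), the sum of $h_f$ over a piece of length $w'\le w$ has variance at most
$$8w'\int_0^1\min\{w,\ell(u)\}\,Q_{h_f}(u)^2\,du,\qquad\mbox{where }Q_{h_f}\le3\min\{y_0,Q\}.$$
We bound the integral using Lemma \ref{prop}(a). Over $(0,u_0)$ it is at most $9u_0wy_0^2\le9qU$. Over $(u_0,M)$ it is at most $9\int_{u_0}^M\ell Q^2\le9qU$. Over $(M,1)$ it is at most
$$\ell(M)\,E\min\{|h_f(Z_0)|,3Q(M)\}^2\le9\,\ell(M)Q(M)^2(\lambda_f+M)\le9q(\delta\lambda_f+U),$$
because $P\{V>3Q(M)\}\le M$, while $h_f^2\le9Q(M)^2|\phi_\delta(f^*-f)|$ on $\{V\le3Q(M)\}$. So the variance is at most $216\,w'q\,(U+\delta\lambda_f)$.

Let $S_f$ be the centered sum of $h_f$ over the new pieces of one parity. Each piece contributes at most $6wy_0\le6q$ in absolute value. Take $\eta=1/(864q)$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
$$\log Ee^{\pm\eta S_f}\le216\,\eta^2n_0q\,(U+\delta\lambda_f)=\eta n_0(U+\delta\lambda_f)/4 .$$
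Jensen's inequality now gives
$$E\max_{f\in\N}\Big(|S_f|-\frac{n_0\delta\lambda_f}4\Big)_+\le\frac1\eta\log\big(1+2e^{H+\eta n_0U/4}\big)\le CqH+\frac{n_0U}4\le Cn_0U.$$
Add the bounds for the two parities and divide by $n_0$.
\epf

\begin{lemma}\label{net}
If $H\ge H_n(\delta/3)$, then $EL_\delta(f^*_\delta)\le16U$.
\end{lemma}

\pf
Let $K=\lfloor n_0/w\rfloor$, so that $K\ge n_0/(2q)=H/(2U)$. By Berbee's lemma there are i.i.d.\ variables $\xi_1,\dots,\xi_K$ of law $\mu$ with $P\{\xi_j\ne X_{jw}\}\le\beta(w)\le u_0\le U$. We claim that
\begin{equation}\label{sym}
E\sup_{f\in\F^0}\Big(\mu\{|f-m|>\delta\}-\frac2K\sum_{j=1}^K1_{\{|f-m|(\xi_j)>\delta/3\}}\Big)\le\frac{3H}K .
\end{equation}
Let $\xi'_1,\dots,\xi'_K$ be an independent copy of the $\xi_j$. By Jensen's inequality we may replace $\mu$ by their empirical measure. Build a $\delta/3$-net as in Section 2 on all $2K\le n$ points. It has at most $e^H$ members $g$, and it does not depend on the order of the points. Put $\chi_g=1_{\{|g-m|>2\delta/3\}}$. If $f$ is within $\delta/3$ of $g$ at the $2K$ points, then at these points
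$$1_{\{|f-m|>\delta\}}\le\chi_g\le1_{\{|f-m|>\delta/3\}}.$$
So the left side of (\ref{sym}) is at most $K^{-1}E\max_g\sum_j(\chi_g(\xi'_j)-2\chi_g(\xi_j))$.

Condition on the unordered pairs $\{\xi_j,\xi'_j\}$. The terms of the sum are then independent. Each is either surely nonpositive, or equal to $1$ or $-2$ with equal probabilities. Since $e^{1/3}+e^{-2/3}<2$, the exponential of one third of the sum has mean at most $1$. Hence the expected maximum is at most $3H$, which proves (\ref{sym}).

For $f=f^*_\delta$, the $j$th indicator in (\ref{sym}) vanishes unless $\xi_j\ne X_{jw}$. Therefore
$$E\mu\{|f^*_\delta-m|>\delta\}\le3H/K+2U\le8U.$$
It remains to note that $|f^*_\delta-m|\le2$.
\epf

\begin{theorem}\label{upper}
For every mixing profile $\beta$, every tail profile $Q$, every series in $\cP(\F,\beta,Q)$, every $n\ge5$ and every $0<\delta<1$,
$$E\,\mu\{|\hm_n-m|\ge\delta\}\le C\,\Theta\Big(\delta,\frac n{H_n(\delta/168)}\Big).$$
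\end{theorem}

\pf
Let $H\ge H_n(\delta/3)$. If $\Theta(\delta,n_0/H)<1$, then Lemmas \ref{tour}, \ref{max} and \ref{net} give
\begin{equation}\label{one}
EL_{6\delta}(\hf_\delta)\le C\delta\,\Theta(\delta,n_0/H).
\end{equation}
By (\ref{markov}),
\begin{equation}\label{two}
E\,\mu\{|\hf_\delta-m|>7\delta\}\le C\,\Theta(\delta,n_0/H),
\end{equation}
and this holds trivially when $\Theta(\delta,n_0/H)=1$.

Given $\delta$, choose $k$ with $28\delta_k<\delta\le56\delta_k$. Put $H=H_n(\delta/168)$, so that $H\ge H_n(\delta_j/3)$ for all $j\le k$. If $\Theta(\delta_k,n_0/H)<1$, then Lemma \ref{prop}(c) gives $\Theta(\delta_j,n_0/H)\le2^{j-k}\Theta(\delta_k,n_0/H)$ for $j\le k$. Hence by (\ref{series}) and (\ref{two}),
$$E\,\mu\{|\hm_n-m|\ge\delta\}\le C\,\Theta(\delta_k,n_0/H).$$
This too is trivial when $\Theta(\delta_k,n_0/H)=1$. Since $\delta_k\ge\delta/64$ and $n_0\ge n/9$, parts (b) and (c) of Lemma \ref{prop} bound the right side by $C\,\Theta(\delta,n/H)$.
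\epf

The estimator can also profit from extra smoothness of which it is not told. Let $\F_1=\F,\F_2,\F_3,\dots$ be separable subclasses of $\F$, with entropies $H^{(i)}_n$. At scale $\delta_k$, compute the function $\hf_{\delta_k/6}$ for each of the classes $\F_1,\dots,\F_k$. Hold a $\delta_k$-tournament on $I_3$ among these $k$ functions, and use its winner in place of $\hf_{\delta_k}$ in (\ref{est}).

\begin{corollary}\label{adapt}
Theorem \ref{erg} holds for the modified estimator. If $m\in\F_i$, then Theorem \ref{upper} holds for it with $H_n(\delta/168)$ replaced by
$$H=H^{(i)}_n(\delta/1008)+H_n(2^{-i}/18)+\log\log_2(56/\delta).$$
\end{corollary}

\pf
For consistency, fix $j$. By the proof of Theorem \ref{erg}, the candidate which comes from $\F_1$ has $L_{\delta_j}\to0$. All candidates lie in $\F$, so $W\to0$ on $I_3$. By Lemma \ref{tour} the winner has $L_{6\delta_j}\to0$, and the proof ends as before.

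For the rate, choose $k$ as in the last proof and let $j\le k$. Take for $f^*$ the candidate from $\F_i$ if $j\ge i$, and that from $\F_1$ otherwise. In either case $H$ is at least the entropy of that class at $\delta_j/18$, and $e^H\ge j$. If $\Theta(\delta_j/6,n_0/H)<1$, then (\ref{one}) and Lemma \ref{prop} give $EL_{\delta_j}(f^*)\le C\delta_j\Theta(\delta_j,n_0/H)$. Lemmas \ref{tour} and \ref{max}, applied on $I_3$, then show that the winner satisfies (\ref{two}) at $\delta_j$. Otherwise $\Theta(\delta_j,n_0/H)\ge6^{-3}$ and (\ref{two}) is trivial. The rest of the proof is unchanged.
\epf

\noindent{\bf Remark 2.}
Convexity has not been used so far. Also, since the estimator depends on neither $\beta$ nor $Q$, Theorem \ref{upper} can be applied to any series with its own mixing coefficients and its own tail.

\medskip
\noindent{\bf Remark 3.}
For forecasting a stationary series $\{W_t\}$, take $X_t=(W_{t-d},\dots,W_{t-1})$ and $Y_t=W_t$. For a conditional second moment, as in ARCH models, take $Y_t=W_t^2$. The mixing coefficient of $\{Z_t\}$ at lag $k>d$ is at most that of $\{W_t\}$ at lag $k-d$.

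\section{Lower bounds}

We now show that no estimator can do essentially better. The difficult series consist of bursts during which a single observation is repeated. Long bursts, and bursts with large responses, are rare, but they carry most of the information about $m$.

\begin{theorem}\label{lower}
Let $\F$ be convex, $0<\delta<1$ and $2\le D(\delta)<\infty$. For every $\beta$, $Q$ and $n\ge1$, and for every estimator $m_n$ based on $Z_1,\dots,Z_n$, there is an ergodic series in $\cP(\F,\beta,Q)$ for which
$$E\,\mu\{|m_n-m|\ge\delta\}\ge\frac1{240}\,\Theta\Big(\delta,\frac n{D(\delta)}\Big).$$
\end{theorem}

\pf
Let $\nu=D(\delta)-1$, and take shattered points $x_0,\dots,x_\nu$ with levels $r_0,\dots,r_\nu$. Note that $|r_i|\le1$. For every $z\in[-1,1]^{\nu+1}$ some $f\in\F$ has $f(x_i)=r_i+\delta z_i$ for all $i$. Indeed, consider the convex hull of the vectors $(f(x_i)-r_i)_i$ as $f$ runs over the finitely many shattering functions. On this polytope a linear functional with coefficient vector $a$ has maximum at least $\delta\|a\|_1$. So no hyperplane strictly separates $\delta z$ from the polytope.

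Put
$$N=n/\nu,\qquad M=\Theta(\delta,N),\qquad q=N\delta M\le n,\qquad\ell_n(u)=\min\{\ell(u),n\}.$$
Let $G$ be the mean of $F_q$ over $(0,M)$, and recall that $G\ge\delta$. Define
$$\epsilon(u)=\frac\delta G\,\min\{1,\ell(u)Q(u)/q\}\ \in[0,1].$$
Since $q\le n$ and $Q\ge1$, we have
\begin{equation}\label{eps}
\int_0^MQ\epsilon\,du=\delta M,\qquad\epsilon(u)\le\ell_n(u)Q(u)/q .
\end{equation}

{\sl The series.} Fix $\theta\in\{-1,1\}^\nu$. Take a Poisson process of points $(t,i,u)\in\mathbb Z\times\{1,\dots,\nu\}\times(0,M)$, with intensity $du/(2\nu\ell_n(u))$ for each $t$ and $i$. Call each point a {\sl burst}. It is born at time $t$ and is alive at times $t,\dots,t+\ell_n(u)-1$. It carries an independent sign $S=\pm1$ with mean $\theta_i\epsilon(u)$. If exactly one burst is alive at a given time, the observation at that time is $(x_i,\ r_i+Q(u)S)$. Otherwise it is $(x_0,r_0)$. The series is stationary and finitely dependent, hence ergodic.

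The bursts alive at a given time form a Poisson process in $(i,u)$ with constant intensity $1/(2\nu)$ and total mass $M/2$. So exactly one is alive with probability $(M/2)e^{-M/2}\ge M/4$, and then $(i,u)$ is uniformly distributed. By (\ref{eps}),
$$\mu\{x_i\}\ge\frac M{4\nu},\qquad m(x_i)=r_i+\theta_i\delta\quad(1\le i\le\nu),\qquad m(x_0)=r_0 .$$
Thus $m$ has a version in $\F$. The event $|Y_0|>1+Q(v)$ requires a living burst with $u<v$, so its probability is at most $v$.

To check the mixing condition at lag $k$, let $\Gamma$ be the set of bursts which are born at or before time $0$ and are alive at time $k$. Since $\ell(u)>k$ exactly when $\beta(k)>u$, the expected size of $\Gamma$ is
$$\int_0^M\frac{(\ell_n(u)-k)_+}{2\ell_n(u)}\,du\le\frac{\beta(k)}2 .$$
The past $(Z_t)_{t\le0}$ is determined by the bursts born up to time $0$. The future $(Z_t)_{t\ge k}$ is determined by $\Gamma$ and the bursts born after time $0$. If the future is computed from an independent copy of $\Gamma$, it keeps its law and becomes independent of the past. It is unchanged when both copies are empty, which has probability at least $1-\beta(k)$. So the series belongs to $\cP(\F,\beta,Q)$.

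{\sl The information.} The sample is a function of the signed bursts which are alive at some time in $\{1,\dots,n\}$. For each $i$ these have intensity
$$\frac{n+\ell_n(u)-1}{2\nu\ell_n(u)}\,du\le\frac N{\ell_n(u)}\,du .$$
Reversing $\theta_i$ affects only the signs of the bursts at $x_i$. For one such burst the Hellinger affinity between the two laws of the sign is $\sqrt{1-\epsilon(u)^2}\ge1-\epsilon(u)^2$. By the product formula for Poisson processes and (\ref{eps}), the affinity between the two laws of the whole configuration is at least
$$\exp\Big(-N\int_0^M\frac{\epsilon^2}{\ell_n}\,du\Big)\ge\exp\Big(-\frac Nq\int_0^MQ\epsilon\,du\Big)=e^{-1}.$$
The two error probabilities of any test add up to at least half the squared affinity \cite[Lemma 2.3]{Ts}. Any value of $m_n(x_i)$ is at distance at least $\delta$ from one of $r_i\pm\delta$. Hence, averaging uniformly over $\theta$,
$$P\{|m_n(x_i)-m(x_i)|\ge\delta\}\ge e^{-2}/4\qquad(1\le i\le\nu).$$
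Summing over $i$, we find a $\theta$ for which $E\mu\{|m_n-m|\ge\delta\}\ge M/(16e^2)$. Finally $M\ge\frac12\Theta(\delta,n/D(\delta))$ by Lemma \ref{prop}(b), and $32e^2<240$.
\epf

Theorems \ref{upper} and \ref{lower} together prove (\ref{main}). We turn to the mean-squared error. Let
$$\cR_n=\inf_{m_n}\sup_{\cP}EJ(m_n).$$
Since $J(f)=\int_0^\infty2\delta\,\mu\{|f-m|\ge\delta\}\,d\delta$ and $|\hm_n-m|\le2$, the two theorems give
\begin{equation}\label{L2}
c\sup_{\delta:\,D(\delta)\ge2}\delta^2\,\Theta\Big(\delta,\frac n{D(\delta)}\Big)\le\cR_n\le\sup_{\cP}EJ(\hm_n)\le C\int_0^{1/2}\delta\,\Theta\Big(\delta,\frac n{H_n(\delta/168)}\Big)d\delta .
\end{equation}

\begin{corollary}\label{all}
Let $\F$ be convex, with $D(\delta)<\infty$ for all $\delta$ and $D(\epsilon)\ge2$ for some $\epsilon\in(0,1)$. Then for all $\beta$, $Q$ and $n\ge5$,
$$\sup_{\cP}EJ(\hm_n)\le C\epsilon^{-2}(\log n)^3\,\cR_n .$$
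\end{corollary}

\pf
For $1/n\le\delta\le1/2$ put $\delta'=\epsilon\delta/1344$. Then $D(\delta')\ge2$, and (\ref{abch}) gives $H_n(\delta/168)\le CD(\delta')\log^2n$. By Lemma \ref{prop}(b) and the first inequality of (\ref{L2}),
$$\delta^2\,\Theta(\delta,n/H_n(\delta/168))\le C(\log n)^2\,\delta^2\,\Theta(\delta',n/D(\delta'))\le C\epsilon^{-2}(\log n)^2\,\cR_n .$$
Integrate against $d\delta/\delta$. The range $\delta<1/n$ contributes at most $Cn^{-2}$ to (\ref{L2}), whereas $\cR_n\ge c\epsilon^2/n$ by (\ref{floor}).
\epf

For polynomial profiles the rate can be written down. Let
$$\beta(k)=(1+k)^{-a},\qquad Q(u)=u^{-1/b},\qquad0<a\le\infty,\quad1<b\le\infty .$$
Here $a=\infty$ means independence and $b=\infty$ means bounded $Y$. Put
$$\gamma=\min\Big\{\frac1{1+1/a+2/b}\ ,\ \frac{1-1/b}{1+1/a}\Big\}.$$
In what follows, $\asymp$ allows constants which depend on $a$, $b$ and $\F$.

\begin{corollary}\label{poly}
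Let $\F$ be convex. Suppose that, for some $p>0$, $D(\delta)$ is at least of order $\delta^{-p}$ as $\delta\to0$, and $H_n(\delta)$ is at most of order $\delta^{-p}$ uniformly in $n$. If $1/a+2/b\ne1$, then
$$\cR_n\ \asymp\ \sup_{\cP}EJ(\hm_n)\ \asymp\ n^{-\gamma}+n^{-2/(p+\max\{2,\,1/\gamma\})},$$
except that the upper bound has a further factor $\log n$ when the two exponents are equal.
\end{corollary}

\pf
We have $u^{-1/a}/2\le\ell(u)\le u^{-1/a}$. We first show that
\begin{equation}\label{thetapoly}
\Theta(\delta,N)\asymp\min\{1,\ N^{-\gamma}\delta^{-\sigma}\},\qquad\sigma=\max\{1,2\gamma\}.
\end{equation}
Suppose that $M=\Theta(\delta,N)<1$ and let $q=N\delta M$. Then $\int_0^MF_q=\delta M$ and $\ell(M)Q(M)\le q$.

If $1/a+2/b<1$, then $\gamma$ is the first of the two numbers in its definition, and $\gamma>1/2$. The integral is of order $M^{1-1/a-2/b}/q$. Equating this to $\delta M$ gives $M\asymp(N\delta^2)^{-\gamma}$.

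If $1/a+2/b>1$, then $\gamma$ is the second number, and $\gamma<1/2$. The integral is of order $u_0^{1-1/b}$, where $u_0\asymp q^{-1/(1/a+1/b)}$. Equating this to $\delta M$ gives $\delta M\asymp N^{-\gamma}$.

If $M=1$, then $\int_0^1F_q\ge\delta$, and the same upper estimates of the integral show that $N^{-\gamma}\delta^{-\sigma}$ is bounded away from zero. This proves (\ref{thetapoly}).

For $N\asymp n\delta^p$ we obtain
$$\delta^2\,\Theta(\delta,N)\asymp\min\{\delta^2,\ n^{-\gamma}\delta^{2-\sigma-p\gamma}\}.$$
If $\sigma+p\gamma<2$, both the supremum and the integral in (\ref{L2}) are of order $n^{-\gamma}$. If $\sigma+p\gamma>2$, both are of order $n^{-2\gamma/(\sigma+p\gamma)}$, which is the second term in the statement. If $\sigma+p\gamma=2$, the supremum is of order $n^{-\gamma}$ and the integral is of order $n^{-\gamma}\log n$.
\epf

\noindent{\bf Remark 4.}
Corollary \ref{poly} covers H\"older balls of every smoothness $s$, with $p=d/s$. Take the Lipschitz class of \cite{YGKM} on $[0,1]^d$, with bounded $Y$. For $d=1$ the rate is $n^{-2/3}$ if $a>2$ and $n^{-a/(1+a)}$ if $1<a<2$, so summable coefficients do not suffice for Stone's rate. For $d\ge3$, Stone's rate holds as soon as $a>1$. Corollary \ref{adapt} yields a single estimator which is consistent for all ergodic series with $m$ in this Lipschitz class, and which attains the rate of Corollary \ref{poly} on each of its H\"older subclasses of rational smoothness $s>1$ and integer radius.

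\medskip
\noindent{\bf Remark 5.}
The finest accuracy that can be reached on most of the space is found, up to the logarithms in (\ref{abch}), by putting $M=1$ and $N=n/D(\delta)$ in (\ref{theta}). This gives the equation
$$\frac{n\delta^2}{D(\delta)}=\int_0^1Q(u)\min\Big\{\frac{n\delta}{D(\delta)},\ \ell(u)Q(u)\Big\}\,du .$$
For independent bounded data it is the classical equation $n\delta^2=D(\delta)$. The right side stays bounded as $n\delta/D(\delta)\to\infty$ exactly when $\int_0^1\ell Q^2<\infty$, which is the condition of \cite{DMR} for the central limit theorem.

\medskip
\noindent{\bf Remark 6.}
If $\F$ is convex and $D(\delta)=\infty$ for some $\delta$, the proof of Theorem \ref{lower} applies with arbitrarily large $\nu$, and so with $M=1$. No rate is then possible for any profile. Thus the hypothesis $D(\delta)<\infty$ excludes only classes for which the question of rates does not arise.

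\section{Conclusions}

A regression estimator need not choose between consistency under ergodicity and speed under mixing. For a convex class of finite fat-shattering dimension, the estimator (\ref{est}) has both, and the best speed is given by equation (\ref{theta}). The reason is that the truncation levels in (\ref{est}) are set by the accuracy sought at each scale, and not by the noise. Each scale is therefore used once the data can support it, and until then it does only limited harm.

Several questions remain. For general classes our bounds differ by the logarithmic factors in (\ref{abch}), and for polynomial profiles we have not found the exact logarithms in the boundary cases. The lower bound holds also for classes defined by strong ($\alpha$-) mixing, which are larger, but our upper bound depends on coupling and is proved only for $\beta$-mixing. The lower bound concerns regression with unrestricted design and errors, and narrower models, such as correctly specified autoregressions, may allow faster rates. Finally, the nets are exponentially large. It would be useful to know for which classes the guarantees (\ref{main}) can be had in polynomial time.

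\end{document}
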